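\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Distance three splittings from four solid tori]{Distinct distance three genus two Heegaard splittings from four solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berge's theorem that a closed orientable 3-manifold can have two nonhomeomorphic genus two Heegaard splittings, both of distance three. Our manifolds are unions of four solid tori, and the splittings are the two ways of grouping these into adjacent pairs. A single count of arcs determines the distance and tells the splittings apart. Berge's own example is among those obtained.
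\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Berge \cite{B} that some closed orientable 3-manifold has two nonhomeomorphic genus two Heegaard splittings of distance three. Since the alternate splittings listed by Rubinstein and Scharlemann \cite{RS} all have distance at most two \cite{BS}, the theorem shows that their list needed to be enlarged. Berge derives one Heegaard diagram from another by way of a genus four splitting. He then uses a rectangle condition to bound the distance and to find the diagrams of least complexity. Scharlemann \cite{S} recast this method and extended it to generic surgeries on a four-component link.

Here the two splittings are built at the same time, and neither a rectangle condition nor a minimization over systems of disks is needed. Each splitting comes with a pair of separating meridians which meet in eight points. A count of arcs shows that the distance is three, and also that every other pair of meridians meets more often. The slopes of the four solid tori, measured against this pair, then distinguish the splittings. The proof is complete at the end of Section~\ref{sec:main}. Section~\ref{sec:berge} adds what is needed for the particular manifold of \cite{B}.

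Comparing arcs with meridional slopes in once-punctured tori is Berge's idea. The division of the Heegaard surface into octagons and rectangles, and the term \emph{distant}, come from \cite{S}. Our count of arcs is a special case, with better constants, of Leininger's proof \cite[\S 2.2]{M} of Behrstock's inequality \cite{Be}.

\section{Preliminaries}

A \emph{curve} in a closed surface is an essential simple closed curve, and $\iota$ denotes geometric intersection number. A \emph{meridian} of a handlebody is a curve in its boundary which bounds a disk in the handlebody. The \emph{distance} \cite{H} of a Heegaard splitting $(\Sigma;H,H')$ is the least $n$ for which there are curves $c_0,\dots,c_n$ in $\Sigma$, each disjoint from the next, with $c_0$ a meridian of $H$ and $c_n$ a meridian of $H'$. Two splittings of a manifold are \emph{homeomorphic} if a homeomorphism of the manifold takes one surface to the other. It may reverse orientation or exchange the sides.

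The finitely many curves in any argument are taken to be in general position and pairwise in minimal position. This can be arranged by perturbing geodesics.

\subsection{Slopes in a once-punctured torus}

Let $\Lambda\subset\mathbb C$ be a lattice with an orthonormal basis, and let $F$ be $\mathbb C/\Lambda$ with an open disk about $0$ removed. Then $F$ is covered by the plane with a \emph{hole} at each lattice point. The \emph{slope} of an essential arc in $F$ is the vector between the holes joined by a lift, and the slope of a nonperipheral closed curve is its homology class. In both cases it is a primitive vector $(p,q)\in\Lambda$, taken up to sign.

Put $\Delta(a,b)=|\det(a,b)|$. Recall that arcs of slopes $a$ and $b$ meet at least $\Delta(a,b)-1$ times, and that a closed curve of slope $a$ meets an arc of slope $b$ exactly $\Delta(a,b)$ times in minimal position. Call $a$ and $b$ \emph{adjacent} if $\Delta(a,b)\le1$. Thus disjoint arcs or curves have adjacent slopes.

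The \emph{length} of $a=(p,q)$ is $|a|=|p|+|q|$. A slope, or an arc with that slope, is \emph{short} if its length is at most two. A slope $(p,q)$ is
\begin{itemize}
\item \emph{admissible} if it is adjacent to no short slope, that is, if $|p|,|q|,|p\pm q|\ge2$;
\item \emph{distant} if it is also adjacent to no slope of length three, that is, if in addition $|p\pm2q|,|2p\pm q|\ge2$.
\end{itemize}
An admissible slope has length at least $7$. The slopes $(7,2)$ and $(9,2)$ are distant.

\subsection{Meridians of a genus two handlebody}

Suppose a disk $O$ cuts a handlebody $H$ into two solid tori. Then $\Gamma=\partial O$ cuts $\partial H$ into two once-punctured tori, the \emph{handles} of $H$. Each handle has a \emph{meridional slope}, that of the meridian of its solid torus. The following lemma is standard.

\begin{lem}\label{waves}
A meridian $m$ of $H$ is parallel to $\Gamma$, or is a closed curve of meridional slope in a handle, or contains two arcs each of which is an arc of meridional slope in a handle.
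\end{lem}

\begin{proof}
Let $m$ bound a disk $D$ which meets $O$ only in arcs. If there are no arcs, $D$ lies in one of the solid tori and one of the first two cases holds. Otherwise $O$ cuts two outermost subdisks from $D$. Each lies in one of the solid tori, and its boundary consists of an arc in $O$ and an essential arc in a handle. So it is a meridian disk of that solid torus.
\end{proof}

\section{Four solid tori and two Heegaard splittings}

Subscripts are read modulo $4$. Put $\zeta=e^{\pi i/4}$, let $s_j$ be the reflection of $\mathbb C$ in the line $\mathbb R\zeta^{j+1}$, and let $W$ be the dihedral group of order eight generated by the $s_j$. Any three of the $s_j$ generate $W$. The product $s_js_{j+1}$ has order four, and $s_js_{j+2}$ has order two.

Take eight copies $\tau_g$, $g\in W$, of a tetrahedron with vertices $v_0,\dots,v_3$. For all $g$ and $j$, glue $\tau_g$ to $\tau_{gs_j}$ by the identity map of the face opposite $v_j$. The gluings respect the vertex labels, so the result is a 3-manifold away from its vertices. It is oriented by giving $\tau_g$ the sign $\det g$. Since any three of the $s_j$ generate $W$, there are just four vertices $v_0,\dots,v_3$. The set $C_k$ of points whose $k$th barycentric coordinate is maximal is a cone on its frontier $T_k$, which is a copy of the link of $v_k$.

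The union of the $T_k$ is the 2-complex dual to the triangulation. It has a vertex for each $g\in W$, an edge of \emph{color} $j$ from $g$ to $gs_j$, and a 2-cell spanning each cycle whose edges alternate between two colors. The surface $T_k$ consists of the cells which do not use the color $k$. Therefore
\begin{equation}\label{meet}
\begin{aligned}
&T_k\cap T_{k+1}\text{ is an octagon }O_k,\\
&T_k\cap T_{k+2}\text{ is a pair of disjoint squares.}
\end{aligned}
\end{equation}

\begin{lem}\label{torus}
The surface $T_k$ is the torus $\mathbb C/\Lambda_k$, where $\Lambda_k$ has basis $\zeta^k,i\zeta^k$. Its cells lift to the tiling by regular octagons and squares shown in Figure~\ref{handle}, and either of its two octagons may be placed at the lattice points.
\end{lem}

\begin{proof}
The link of $v_k$ consists of eight copies of a triangle with sides colored $k+1$, $k+2$, $k+3$. Draw this as a right isosceles triangle with legs of length $1/2$, the side of color $j$ being parallel to the mirror of $s_j$. Repeated reflection in its sides tiles the plane, and the translations in the reflection group form the lattice $\Lambda_k$. Modulo $\Lambda_k$ the tiles are indexed by their linear parts $g\in W$, and tile $g$ meets tile $gs_j$ along its side of color $j$. So $\mathbb C/\Lambda_k$ is the link. The dual tiling has an octagon about each acute vertex and a square about each right-angled vertex. We may take either acute vertex as the origin.
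\end{proof}

Now choose a slope $\mu_k\in\Lambda_k$ for each $k$, written $(p,q)$ in the basis above. Replace $C_k$ by a solid torus $V_k$ with boundary $T_k$ and meridian $\mu_k$. This gives a closed orientable 3-manifold
\[
M=M(\mu_0,\mu_1,\mu_2,\mu_3)=V_0\cup V_1\cup V_2\cup V_3 .
\]
By \eqref{meet}, $H_k=V_k\cup V_{k+1}$ consists of two solid tori glued along the disk $O_k$, so it is a genus two handlebody. Thus $M$ has two genus two Heegaard splittings,
\[
(\Sigma_0;H_0,H_2)\qquad\text{and}\qquad(\Sigma_1;H_3,H_1).
\]

\begin{rem}
This is the usual way to obtain a manifold and its Heegaard surfaces from an edge-colored graph \cite{G}. Graphs with eight vertices are covered by the census in \cite{CM}. A similar pair of splittings, for the exterior of a chain link with four components, appears in \cite[Lemma 6.1]{CFP}. We use no results from these papers.
\end{rem}

\section{The two splittings are distinct and have distance three}\label{sec:main}

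\begin{thm}\label{main}
Suppose the slopes $\mu_0,\dots,\mu_3$ are distant, $|\mu_0|\ne|\mu_2|$, and $|\mu_1|\ne|\mu_3|$. Then $\Sigma_0$ and $\Sigma_1$ give nonhomeomorphic genus two Heegaard splittings of $M$, both of distance three. For example, one may take $\mu_0=\mu_1=(7,2)$ and $\mu_2=\mu_3=(9,2)$.
\end{thm}

\begin{proof}
Proposition~\ref{distance} gives the distance, and Proposition~\ref{distinct} shows that the splittings are not homeomorphic.
\end{proof}

From now on we assume only that the four slopes are admissible, unless more is stated. Both propositions rest on the two lemmas of the next subsection.

\subsection{Short arcs in the Heegaard surface}

Let $(\Sigma;H,H')$ be either splitting, say with $H=H_k$ and $H'=H_{k+2}$, and put $\Gamma=\partial O_k$ and $\Gamma'=\partial O_{k+2}$. Write $F_j=T_j\cap\Sigma$ for the handle which lies on $V_j$. Everything below remains true when $H$ and $H'$ are exchanged.

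The curve $\Gamma$ consists of all edges of colors $k+2$ and $k+3$, and $\Gamma'$ of all edges of colors $k$ and $k+1$. Each 2-cell of $\Sigma$ uses one color from each pair. So $\Gamma$ and $\Gamma'$ cross at the eight vertices and cut $\Sigma$ into two octagons and four squares, whose sides lie alternately on $\Gamma$ and $\Gamma'$. There are no bigons, so $\iota(\Gamma,\Gamma')=8$. Each handle consists of one octagon and two squares, as in Figure~\ref{handle}. By \eqref{meet}, \emph{the octagon of a handle of $H'$ lies in one handle of $H$, and its two squares lie in the other.}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.6]
\clip (-0.5,-0.5) rectangle (3.5,2.5);
\fill[gray!15] (-0.5,-0.5) rectangle (3.5,2.5);
\foreach \x in {-1,...,3}{\foreach \y in {-1,...,2}{
\begin{scope}[shift={(\x,\y)}]
\draw[fill=gray!50] (0.354,-0.146) rectangle (0.646,0.146);
\draw[fill=gray!50] (-0.146,0.354) rectangle (0.146,0.646);
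\end{scope}}}
\foreach \x in {0,...,3}{\foreach \y in {0,...,2}{
\begin{scope}[shift={(\x,\y)}]
\draw[very thick,fill=white] (22.5:0.383)--(67.5:0.383)--(112.5:0.383)
--(157.5:0.383)--(202.5:0.383)--(247.5:0.383)--(292.5:0.383)
--(337.5:0.383)--cycle;
\end{scope}}}
\draw[thick,dashed,rounded corners] (0.25,0.25)--(0.5,0.5)--(1.5,0.5)
--(1.5,1.5)--(2.5,1.5)--(2.75,1.75);
\node at (0,0) {\small$(0,0)$};
\node at (3,2) {\small$(3,2)$};
\end{tikzpicture}
\caption{A handle of $H'$, lifted to the plane and drawn in the coordinates of its lattice. The white octagons are the holes. Thick edges lie on $\Gamma'$ and thin edges on $\Gamma$; for a handle of $H$ these are exchanged. The dashed arc has slope $(3,2)$.}
\label{handle}
\end{figure}

A \emph{passage} of a curve is a component of its intersection with a 2-cell. A passage with both ends on $\Gamma$ is an entire arc of the curve in a handle of $H$, and is essential by minimal position. \emph{This arc is short}, because the holes touching any one cell in Figure~\ref{handle} are among the corners of a single unit square.

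\begin{lem}\label{count}
Let $c$ be a curve lying in a handle of $H'$, or an arc in which a curve meets such a handle. The number of short arcs which $c$ contains in each handle of $H$ is at least
\begin{enumerate}
\item $4$, if $c$ is parallel to $\Gamma'$;
\item $n$, if $c$ is closed and its slope has length $n$;
\item $n-3$, if $c$ is an arc and its slope has length $n$.
\end{enumerate}
In case \emph{(3)}, $c$ has at least $n-2$ passages through squares with both ends on $\Gamma$.
\end{lem}

\begin{proof}
The passages of $c$ alternate between the octagon and the squares, and so between the two handles of $H$. All of them, except the first and last passages of an arc, have both ends on $\Gamma$ and are therefore short arcs. In case (1) there are eight passages.

In the other cases lift $c$ to Figure~\ref{handle}. By symmetry we may suppose its slope is $(p,q)$ with $p,q\ge0$. The lines $x=j$ and $y=j$, for $j\in\mathbb Z$, can be crossed only inside squares, and each square meets just one of them. So a closed curve has at least $p+q$ passages through squares, and as many through the octagon. An arc from the hole $(0,0)$ to the hole $(p,q)$ crosses the lines $x=1,\dots,p-1$ and $y=1,\dots,q-1$. The squares on these lines touch neither of the two holes. This gives at least $n-2$ passages through squares with both ends on $\Gamma$, and between them lie at least $n-3$ passages through the octagon.
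\end{proof}

\begin{lem}\label{cross}
If a curve $\gamma$ has at least $r$ short arcs in each handle of $H$, then $\iota(\gamma,m)\ge2r$ for every meridian $m$ of $H$.
\end{lem}

\begin{proof}
We go through the cases of Lemma~\ref{waves}. The curve $\Gamma$ contains the $2r$ ends of the short arcs in one handle. Since $\mu_j$ is admissible, each short arc in $F_j$ is crossed at least twice by a closed curve of slope $\mu_j$, and at least once by an arc of slope $\mu_j$. In the last case $m$ contains two arcs of meridional slope, and each contributes at least $r$ crossings.
\end{proof}

\subsection{Each splitting has distance three}

\begin{lem}\label{three}
If $(\Sigma;H,H')$ has distance at most two, then there are a curve $\gamma$, a handle $F_j$ of $H$ and a handle $F_l$ of $H'$ with the following property. The curve $\gamma$ has arcs in both handles, and the slope of each of these arcs has length three and is adjacent to the meridional slope of its handle.
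\end{lem}

\begin{proof}
Some curve $\gamma$ is disjoint from meridians $m$ of $H$ and $m'$ of $H'$. If $\gamma$ missed $\Gamma'$, it would have a short arc in each handle of $H$ by Lemma~\ref{count}, and so would meet $m$ by Lemma~\ref{cross}. Hence $\gamma$ crosses $\Gamma'$, and likewise $\Gamma$. It therefore has arcs in all four handles, and $m$ is not parallel to $\Gamma$.

By Lemma~\ref{waves}, $m$ contains an arc or closed curve of slope $\mu_j$ in some handle $F_j$ of $H$. The arcs of $\gamma$ in $F_j$ then have slopes adjacent to $\mu_j$, so none is short. The same holds in some handle $F_l$ of $H'$. By Lemma~\ref{count}(3), an arc of length at least four in either of these two handles would contain a short arc in the other. So all the lengths are three.
\end{proof}

\begin{prop}\label{distance}
Both splittings have distance at most three. If the four slopes are distant, both have distance exactly three.
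\end{prop}

\begin{proof}
Choose a handle of $H$ and a handle of $H'$ which share two squares. Their octagons are different. In the first handle take a curve $\alpha$ which passes once through its octagon and once through one of the squares. In the second take a curve $\beta$ which passes once through its octagon and once through the other square. Each of $\Gamma,\alpha,\beta,\Gamma'$ is disjoint from the next, so the distance is at most three. A distant slope is adjacent to no slope of length three, so the second statement follows from Lemma~\ref{three}.
\end{proof}

\subsection{No homeomorphism takes one splitting to the other}

\begin{prop}\label{distinct}
If $|\mu_0|\ne|\mu_2|$ and $|\mu_1|\ne|\mu_3|$, then the two splittings are not homeomorphic.
\end{prop}

\begin{proof}
Let $m$ and $m'$ be meridians of $H$ and $H'$, and suppose $m'$ is not parallel to $\Gamma'$. Admissible slopes have length at least $7$. So, by Lemmas~\ref{waves} and~\ref{count}, $m'$ has at least $\min\{7,\,2(7-3)\}=7$ short arcs in each handle of $H$. By Lemma~\ref{cross}, $\iota(m,m')\ge14$. The same holds if $m$ is not parallel to $\Gamma$. Thus, up to isotopy, $(\Gamma,\Gamma')$ is the only pair of meridians of $H$ and $H'$ with intersection number $8$.

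The nonseparating meridians of $H$ disjoint from $\Gamma$ are the closed curves of meridional slope in its two handles. In such a handle $F_j$, the curve $\Gamma'$ has two arcs of slope $(1,0)$ and two of slope $(0,1)$, so it meets the curve of slope $\mu_j$ in $2|\mu_j|$ points. Hence the unordered pair of lengths belonging to $H$ is determined by $(\Sigma;H,H')$, and so is the pair belonging to $H'$. Writing $n_j=|\mu_j|$, a homeomorphism taking $\Sigma_0$ to $\Sigma_1$ would therefore give
\[
\{n_0,n_1\}=\{n_1,n_2\}\qquad\text{or}\qquad\{n_0,n_1\}=\{n_3,n_0\}.
\]
The first forces $n_0=n_2$, and the second forces $n_1=n_3$.
\end{proof}

\section{Recovering the two diagrams of Berge}\label{sec:berge}

Berge states his result \cite[Theorem 4.1]{B} for two particular diagrams. These belong to our family, but three of their slopes are not distant, so we need one more observation.

The four lines $\mathbb R\zeta^j$ divide the directions in $\mathbb C$, taken up to sign, into four open \emph{sectors}. Each admissible slope, regarded as a vector in $\Lambda_k\subset\mathbb C$, lies in one of them.

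\begin{thm}\label{berge}
Let $\mu_0=(7,2)$, $\mu_1=(2,-5)$, $\mu_2=(5,2)$ and $\mu_3=(3,5)$. Then $\Sigma_0$ and $\Sigma_1$ give the two splittings of \emph{\cite[Theorem 4.1]{B}}. They are not homeomorphic, and both have distance three.
\end{thm}

\begin{proof}
The slopes are admissible and have lengths $9,7,7,8$, so Proposition~\ref{distinct} applies. The slope $\mu_0$ is distant, while
\[
\mu_1=\frac{7-3i}{\sqrt2},\qquad \mu_2=-2+5i,\qquad \mu_3=-\frac{8+2i}{\sqrt2}
\]
lie in three different sectors. So the distance is at least three by Lemma~\ref{sector} below, and at most three by Proposition~\ref{distance}. Subsection~\ref{words} matches the splittings with Berge's diagrams.
\end{proof}

\subsection{Slopes which are admissible but not distant}

We first compare the planar pictures of the different tori. In the proof of Lemma~\ref{torus}, the outward normals to the sides of colors $k+1$, $k+2$, $k+3$ may be taken to be $\zeta^k$, $-\zeta^{k+1}$, $\zeta^{k+2}$. So in the picture of $T_k$ the edges of these colors leave the vertex $g$ in the directions
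\begin{equation}\label{normals}
g(\zeta^k),\qquad -g(\zeta^{k+1}),\qquad g(\zeta^{k+2}).
\end{equation}
In particular, the pictures of $O_k$ in $T_k$ and $T_{k+1}$ differ by a map $z\mapsto\pm z+b$, and such a map preserves each sector.

\begin{lem}\label{sector}
If one of the splittings has distance at most two, then for some $k$ the slopes $\mu_k$ and $\mu_{k+1}$ lie in the same sector and neither is distant.
\end{lem}

\begin{proof}
Take $\gamma$, $F_j$ and $F_l$ from Lemma~\ref{three}. Then neither $\mu_j$ nor $\mu_l$ is distant. Let $c$ be an arc of $\gamma$ in $F_l$. By Lemma~\ref{count}, $c$ has a passage through a square with both ends on $\Gamma$. Since $\gamma$ has no short arc in $F_j$, this square is not in $F_j$. So $F_j$ and $F_l$ share an octagon $O$, and $l=j\pm1$.

After a symmetry of Figure~\ref{handle}, the arc $c$ joins the holes $(0,0)$ and $(2,1)$, and passes through a square on the line $x=1$. It has no passage through $O$ with both ends on $\Gamma$, for that would be a short arc in $F_j$. So the passages just before and just after this square are the first and last passages of $c$, and the square is centered at $(1,\frac12)$. The first passage joins the southwest side of $O$ to the east side, and the last joins the west side to the northeast side. In both cases the segment between the midpoints of the two sides makes the angle $\pi/8$ with the $x$-axis. It thus lies in the sector of $(2,1)$. So does $\mu_l=(p,q)$, since $|p-2q|\le1$ and $|q|\ge2$.

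Hence every passage of $\gamma$ through $O$ joins two sides whose midpoints differ by a vector in the sector of $\mu_l$. By symmetry this vector is also in the sector of $\mu_j$.
\end{proof}

\subsection{Reading the relators}\label{words}

Take the slopes of Theorem~\ref{berge}, and let $A$, $B$, $X$ denote the cores of $V_0$, $V_1$, $V_3$. Follow the meridian $\mu_l$ around a handle $F_l$ of $H'$, and record the unit vector $d$ along which it passes through each square. This gives the cutting sequence of a line of slope $\mu_l$.

In the handles of $H$, such a passage is an arc with vector $\pm d$, and the passage through the octagon between $d$ and $d'$ is an arc with vector $\pm(d+d')/\sqrt2$. The signs come from \eqref{normals}. For $\Sigma_0$ they are all $-$ along $\mu_2$ and all $+$ along $\mu_3$. For $\Sigma_1$ the signs in $(F_0,F_3)$ are $(-,+)$ along $\mu_1$ and $(+,-)$ along $\mu_2$. So they can be absorbed in the orientations of the meridians and cores.

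An arc with vector $v$ in $F_j$ contributes the $\det(\mu_j,v)$th power of the core of $V_j$. For instance, $\mu_2$ has cutting sequence $i,i,-1,i,i,i,-1$. In $\Sigma_0$ the steps $i$ and $-1$ give $A^7$ and $A^2$, and the octagon gives $B^7$ between two steps $i$ and $B^2$ otherwise. In this way we find, for $\Sigma_0$,
\begin{align*}
\mu_2&=A^7B^7(A^7B^7A^7B^2A^2B^2)^2,\\
\mu_3&=(B^5A^5B^5A^{-2}B^{-2}A^{-2})^2B^5A^{-2}B^{-2}A^{-2},
\end{align*}
and, for $\Sigma_1$,
\begin{align*}
\mu_2&=X^8A^7(X^8A^7X^5A^2X^5A^7)^2,\\
\mu_1&=X^5A^9(X^5A^9X^5A^2X^{-3}A^2)^2.
\end{align*}
The second pair is Berge's presentation (5.5) of his second diagram, with the generators renamed. The first pair consists of the relators of his first diagram. Indeed, his $\partial D_Y$ is the last relator of his (5.2) with $D=B^5$ and $C=B^{-2}$, and his $\partial D_X$ is $(\alpha(\alpha^\perp)^{-1})^2(\alpha^\perp)^{-1}$ with $\alpha=A^5B^5$ and $\alpha^\perp=B^{-5}A^2B^2A^2$. The total lengths are $121$ and $149$, as in \cite{B}.

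Finally, these words determine the diagrams, in the manner of \cite[\S5.5]{B}. Each generator occurs with three exponents $e$, $e+f$, $f$, up to sign. These determine the arcs and the meridian in its handle up to homeomorphism, and the ends of the arcs form six blocks in the cyclic order $e,e+f,f,-e,-e-f,-f$. The gluing of the two handles is fixed, up to twists along $\Gamma$ which extend over $H$, once we know where one block goes and in which direction. In the first diagram the five syllables $A^7$ are followed by all three syllables $B^7$ and by two syllables $B^2$. This places the block, and the absence of $(A^5B^2)^{\pm1}$ fixes its direction. In the second, the nine syllables $X^5$ are followed by all three $A^9$, by two $A^7$ and by four $A^2$, and $(X^{-3}A^7)^{\pm1}$ is absent. So the two splittings are Berge's.

\begin{thebibliography}{CFP}

\bibitem[Be]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

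\bibitem[B]{B} J. Berge, \emph{A closed orientable 3-manifold with distinct distance three genus two Heegaard splittings}, arXiv:0912.1315.

\bibitem[BS]{BS} J. Berge and M. Scharlemann, \emph{Multiple genus 2 Heegaard splittings: a missed case}, Algebr. Geom. Topol. \textbf{11} (2011), 1781--1792.

\bibitem[CFP]{CFP} D. Cooper, D. Futer and J. S. Purcell, \emph{Dehn filling and the geometry of unknotting tunnels}, arXiv:1105.3461.

\bibitem[CM]{CM} P. Cristofori and M. Mulazzani, \emph{Compact 3-manifolds via 4-colored graphs}, arXiv:1304.5070.

\bibitem[G]{G} C. Gagliardi, \emph{Extending the concept of genus to dimension $n$}, Proc. Amer. Math. Soc. \textbf{81} (1981), 473--481.

\bibitem[H]{H} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem[M]{M} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, arXiv:0805.0133.

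\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, \emph{Genus two Heegaard splittings of orientable three-manifolds}, Geom. Topol. Monogr. \textbf{2} (1999), 489--553.

\bibitem[S]{S} M. Scharlemann, \emph{Berge's distance 3 pairs of genus 2 Heegaard splittings}, arXiv:1002.4887.

\end{thebibliography}

\end{document}
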